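\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator*{\argmin}{argmin}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\title[Tropical hypersurfaces of higher rank]{Iterated Minima and\\ Tropical Hypersurfaces of Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

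\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Joswig and Smith which decomposes a rank two tropical hypersurface into relatively open polyhedra.
  It uses neither lexicographic polyhedra nor convergence, and it applies to all formal Hahn series.
  The original formulation needs a small correction, and we determine exactly when it holds unchanged.
  The results on stable intersections and tropical cones receive short proofs, too.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Tropical geometry of rank two takes place over the semifield $\TT_2=(\RR^2,\min,+)$, where pairs of real numbers are compared lexicographically.
Such a minimum is found in two rounds.
From a finite set $A$ of terms one keeps the set $T$ of those with least first coordinate, and from $T$ the set $S$ of those with least second coordinate:
\begin{equation}\label{eq:rounds}
  A \ \supseteq \ T \ \supseteq \ S \enspace .
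\end{equation}
Each round is a problem of rank one.
The aim of this note is to show that recording the outcome of the two rounds already gives the polyhedral structure of a tropical hypersurface of rank two.

Hypersurfaces of higher rank go back to Aroca \cite{Aroca}, who extended Kapranov's theorem to them.
Banerjee \cite{Banerjee} worked over higher dimensional local fields, and Foster and Ranganathan \cite{FR:degeneration}, \cite{FR:hahn} studied tropicalisations through polyhedra over ordered groups, also called \emph{lex-polyhedra}.
The main theorem of Joswig and Smith \cite[Theorem~3.13]{JS} returns to ordinary polyhedra: a rank two tropical hypersurface is a disjoint union of products of relatively open cells of rank one hypersurfaces.
Their proof first determines the faces and the relative interiors of certain lex-polyhedra, and assembles these into a complex \cite[Lemma~3.6, Remark~3.7, Proposition~3.9]{JS}.
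It then splits each cell by coordinates, and it identifies the factors via partial evaluations of convergent Hahn series \cite[\S2.2]{JS}.

Among the later work, Amini and Iriarte \cite{AI} realise valuations of higher rank in tangent cones of rank one complexes.
As we recall it, the thesis of Iriarte \cite{Iriarte} builds a polyhedral geometry over $\RR[\epsilon]/(\epsilon^k)$ and describes hypersurfaces as iterated fibrations; we have not been able to compare that text in detail.
Maxwell and Smith \cite{MaxwellSmith} give a fibrewise description of fine tropical varieties by initial ideals.
Subdivisions induced by height functions of higher rank are treated by Chiriv\`i, Costa Cesari, Fang and Littelmann \cite{CCFL}.

We claim no credit for the principle \eqref{eq:rounds}.
It is familiar from taking initial forms of initial forms \cite[Chapter~1]{Sturmfels}, \cite[\S2.4]{MS}, and it is the splitting step in \cite{JS}.
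The simplification is that all the other steps can be dropped.
The pieces of the decomposition are the fibres of the map which sends a point to its pair $(S,T)$, and so they are disjoint and cover by construction.
What remains is the textbook description of the relative interior of an ordinary polyhedron, which we recall, with proof, in Section~\ref{sec:cells}.

The main result is Theorem~\ref{thm:main} in Section~\ref{sec:hypersurfaces}.
It is phrased in terms of the valuations of the coefficients, whereas \cite{JS} uses partial evaluations.
This makes a difference.
If admissibility of an evaluation only means that no cancellation occurs, then \cite[Theorem~3.13]{JS} is false as printed; see Example~\ref{exmp:counter}.
If it means that evaluation is compatible with the valuation, which is what the proof in \cite{JS} uses, then that theorem is a special case of ours.
Corollary~\ref{cor:evaluation} gives a repaired formula for all polynomials considered in \cite{JS}, and it proves the printed formula in every case where the latter is true.

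Section~\ref{sec:stable} reproves the description of stable intersection in \cite[Theorem~4.6]{JS}, without stars, recession fans or purity of dimension.
Section~\ref{sec:convex} does the same for the decomposition of tropical cones \cite[Theorem~5.12]{JS}, again without lex-polyhedra.
We close with arbitrary rank in Section~\ref{sec:remarks}.
No result from \cite{JS} enters any of our proofs.

\section{Support cells in rank one}\label{sec:cells}
\noindent
We start with a standard fact; cf.\ \cite[Chapter~8]{Schrijver}.

\begin{lemma}\label{lem:relint}
  Let $P$ be a nonempty polyhedron, cut out of an affine subspace $E\subseteq\RR^d$ by finitely many affine inequalities $h_i\geq 0$, where no $h_i$ vanishes on all of $P$.
  Then $E$ is the affine hull of $P$, and $\relint(P)=\{y\in E \mid h_i(y)>0 \text{ for all } i\}$.
\end{lemma}
\begin{proof}
  The set on the right is open in $E$ and lies in $P$.
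  It is not empty, as we may average points $y_i\in P$ with $h_i(y_i)>0$.
  This gives the affine hull and one inclusion.
  For the other one, an affine function on $E$ which is nonnegative near one of its zeros vanishes identically.
\end{proof}

We treat a \emph{tropical polynomial} of rank one as the family $F=(F_s)_{s\in A}$ of its terms $F_s(y)=a_s+\langle s,y\rangle$, where $A\subset\ZZ^d$ is finite and nonempty, and $a_s\in\RR$.
For $y\in\RR^d$ and $\emptyset\neq S\subseteq A$ we put
\[
  \cD_y(F) \ = \ \argmin_{s\in A} F_s(y) \qquad\text{and}\qquad P_S(F) \ = \ \{y\in\RR^d \mid S\subseteq\cD_y(F)\} \enspace .
\]
As in \cite{JS}, we call $S$ a \emph{support set} if $P_{S'}(F)=P_S(F)$ implies $S'\subseteq S$, and then $P_S(F)$ is its \emph{support cell}.
We also ask that this cell be nonempty, since empty cells contribute to none of the unions below.
The \emph{tropical hypersurface} of $F$ is $\cT(F)=\{y \mid |\cD_y(F)|>1\}$, and its \emph{cells} are the support cells with $|S|>1$.

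\begin{lemma}\label{lem:cells}
  The support sets of $F$ are the sets $\cD_y(F)$ for $y\in\RR^d$.
  Each support set $S$ satisfies $\relint(P_S(F))=\{y \mid \cD_y(F)=S\}$.
\end{lemma}
\begin{proof}
  If $S=\cD_y(F)$ and $P_{S'}(F)=P_S(F)$, then $y\in P_{S'}(F)$, that is, $S'\subseteq S$.
  Conversely, let $S$ be a support set, and fix $s\in S$.
  Its cell is given by $F_r=F_s$ for $r\in S$ and $F_r\geq F_s$ for $r\notin S$.
  If one of these inequalities were tight on the entire cell, then $S\cup\{r\}$ would define the same cell.
  So Lemma~\ref{lem:relint} yields the formula.
  As the relative interior is not empty, $S$ occurs as some $\cD_y(F)$.
\end{proof}

\section{Hypersurfaces of rank two}\label{sec:hypersurfaces}
\noindent
Let $\LL=\CC[\![t,u]\!]$ be the field of formal Hahn series $\gamma=\sum c_{\alpha,\beta}t^\alpha u^\beta$, whose exponents form a lexicographically well-ordered subset of $\RR^2$.
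The least exponent of $\gamma\neq0$ is denoted $\val_2(\gamma)$.
For Hahn series in one indeterminate we write $\val$ instead.

Consider a nonzero Laurent polynomial $f=\sum_{s\in A}\gamma_sx^s$ in $\LL[x_1^\pm,\dots,x_d^\pm]$ with support $A$, and let $\val_2(\gamma_s)=(a_s,b_s)$.
This gives two tropical polynomials $F$ and $G$ of rank one, with the terms
\[
  F_s(y) \ = \ a_s+\langle s,y\rangle \qquad\text{and}\qquad G_s(z) \ = \ b_s+\langle s,z\rangle \enspace .
\]
We abbreviate $G|_T=(G_s)_{s\in T}$.
A point in $(\TT_2)^d=\RR^{2\times d}$ is written as $p=(y,z)$, where $y\in\RR^d$ collects the first coordinates and $z\in\RR^d$ the second ones.

\begin{definition}
  Let $\cD_p(f)$ be the set of those $s\in A$ for which the pair $(F_s(y),G_s(z))$ is lexicographically minimal.
  The points $p$ with $|\cD_p(f)|>1$ form the \emph{rank two tropical hypersurface} $\cT_2(f)$.
\end{definition}

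We are ready for the main result.

\begin{theorem}\label{thm:main}
  For each nonzero $f\in\LL[x_1^\pm,\dots,x_d^\pm]$ we have the finite disjoint union
  \begin{equation}\label{eq:main}
    \cT_2(f) \ = \ \bigsqcup_S\bigsqcup_{T\supseteq S}\bigl(\relint(Q_T)\times\relint(R_{S,T})\bigr) \enspace ,
  \end{equation}
  where $Q_T=P_T(F)$ runs through the cells of $\cT(F)$, and $R_{S,T}=P_S(G|_T)$ through the cells of $\cT(G|_T)$.
  The piece indexed by $(S,T)$ is the relative interior of the ordinary polyhedron $Q_T\times R_{S,T}$ in $\RR^{2\times d}$.
\end{theorem}
\begin{proof}
  Label each point $p=(y,z)$ with the pair $(S,T)$, where
  \[
    T \ = \ \cD_y(F) \qquad\text{and}\qquad S \ = \ \cD_z(G|_T) \ \subseteq \ T \enspace .
  \]
  By the definition of the lexicographic ordering, $S=\cD_p(f)$.
  So $\cT_2(f)$ is the disjoint union of those fibres of the labelling for which $|S|>1$, and hence $|T|>1$.
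  By Lemma~\ref{lem:cells}, applied to $F$ and to $G|_T$, these fibres are the products in \eqref{eq:main}.
  The last claim holds as affine hulls and interiors commute with finite products.
\end{proof}

\begin{corollary}[{cf.\ \cite[Corollary~3.14]{JS}}]\label{cor:closure}
  The Euclidean closure of $\cT_2(f)$ is the union of the polyhedra $Q_T\times R_{S,T}$.
\end{corollary}
\begin{proof}
  The union \eqref{eq:main} is finite, and a polyhedron is the closure of its relative interior.
\end{proof}

\begin{example}
  For $f=1+x_1+(t+u)x_2$ the terms of $F$ are $0,y_1,y_2$, and those of $G$ are $0,z_1,1+z_2$.
  The tropical line $\cT(F)$ has the open rays $y_1=0<y_2$, $y_2=0<y_1$ and $y_1=y_2<0$.
  Above them we find the ordinary lines $z_1=0$, $z_2=-1$ and $z_1=1+z_2$, respectively.
  Above the origin lies the tropical line $\cT(G)$, which has four cells.
  Thus \eqref{eq:main} has seven pieces.
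\end{example}

\subsection*{Partial evaluations}
It remains to express Theorem~\ref{thm:main} in the language of \cite{JS}.
Suppose that $\gamma\in\LL\setminus\{0\}$ converges absolutely on a box $(0,r_1]\times(0,r_2]$ which contains $(\rho,\sigma)$, and collect its terms as $\gamma=\sum_\alpha\kappa_\alpha(u)t^\alpha$.
The evaluation $u\mapsto\sigma$ is \emph{admissible} if no nonzero series $\kappa_\alpha$ vanishes at $\sigma$.
For $t\mapsto\rho$ we exchange the two indeterminates, and it is understood that $\gamma(\rho,u)$ is a Hahn series.
The \emph{$t$-leading part} of $\gamma$ is $\gamma^\circ=\kappa_a(u)t^a$, where $a$ is least with $\kappa_a\neq0$.
Then $\val_2(\gamma)=(a,b)$ with $b=\val(\kappa_a)$.
For admissible $\sigma$ and every $\rho>0$ this shows
\begin{equation}\label{eq:evaluation}
  \val(\gamma(t,\sigma)) \ = \ a \qquad\text{and}\qquad \val(\gamma^\circ(\rho,u)) \ = \ b \enspace .
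\end{equation}

These notions extend to polynomials coefficientwise.
We denote the results by $\pi_{u\mapsto\sigma}(f)$, $\pi_{t\mapsto\rho}(f)$ and $f^\circ$, and we let $f_T=\sum_{s\in T}\gamma_sx^s$.
A polynomial $h=\sum\delta_sx^s$ over Hahn series in one indeterminate has the tropicalisation $\trop(h)$ with terms $\val(\delta_s)+\langle s,\cdot\rangle$, and $\cT(h)$ is short for $\cT(\trop(h))$.
Now \cite[Theorem~3.13]{JS} asserts \eqref{eq:main} with $Q_T$ a cell of $\cT(\pi_{u\mapsto\sigma}(f))$ and $R_{S,T}$ a cell of $\cT(\pi_{t\mapsto\rho}(f_T))$.
The proof given there uses the equations
\begin{equation}\label{eq:compatible}
  \val(\gamma_s(\rho,u)) \ = \ b_s \qquad\text{for all } s\in A \enspace .
\end{equation}
These can fail, as Joswig and Smith themselves observe in \cite[Example~2.6]{JS}.
The failure does affect the theorem.

\begin{example}\label{exmp:counter}
  Let $f=x-(t+u)$.
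  From $\val_2(t+u)=(0,1)$ we get $\cT_2(f)=\{(0,1)\}$.
  All positive $\rho$ and $\sigma$ are admissible.
  Yet $x-(t+\sigma)$ and $x-(\rho+u)$ both have the tropical hypersurface $\{0\}$, and so the printed formula gives $\{(0,0)\}$.
  The evaluations of $x-1$ have the same tropicalisations as those of $f$, whence these data cannot determine $\cT_2(f)$.
  Using $f^\circ=x-u$ for the second factor gives the correct point.
\end{example}

\begin{corollary}\label{cor:evaluation}
  Let $f$ have convergent coefficients and admissible evaluations $t\mapsto\rho$ and $u\mapsto\sigma$.
  Let $Q_T$ run through the cells of $\cT(\pi_{u\mapsto\sigma}(f))$.
  \begin{enumerate}
  \item[(i)] The decomposition \eqref{eq:main} always holds with the cells $R_{S,T}$ of $\cT(\pi_{t\mapsto\rho}(f_T^\circ))$.
  \item[(ii)] It holds with the cells $R_{S,T}$ of $\cT(\pi_{t\mapsto\rho}(f_T))$ if and only if $\cT(\pi_{t\mapsto\rho}(f_T))=\cT(G|_T)$ for each cell $Q_T$.
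    In particular, it holds whenever \eqref{eq:compatible} does.
  \end{enumerate}
\end{corollary}
\begin{proof}
  By \eqref{eq:evaluation} we have $\trop(\pi_{u\mapsto\sigma}(f))=F$ and $\trop(\pi_{t\mapsto\rho}(f_T^\circ))=G|_T$.
  So (i) is Theorem~\ref{thm:main}.
  By Lemma~\ref{lem:cells} the union in (ii) is disjoint, and its fibre over $y\in\relint(Q_T)$ is $\cT(\pi_{t\mapsto\rho}(f_T))$.
  The fibre of $\cT_2(f)$ over the same point is $\cT(G|_T)$, and outside $\cT(F)$ both fibres are empty.
  This proves the equivalence.
  Finally, \eqref{eq:compatible} says that $\trop(\pi_{t\mapsto\rho}(f_T))=G|_T$ for all $T$.
\end{proof}

\section{Stable intersection}\label{sec:stable}
\noindent
Now let $f$ and $g$ be nonzero Laurent polynomials with coefficients in $\CC[\![t]\!]\subset\LL$.
For a cell $P$ of $\cT(f)$ or $\cT(g)$ we write $L_P$ for the linear space parallel to its affine hull.
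By Lemma~\ref{lem:relint} and the proof of Lemma~\ref{lem:cells}, the space $L_P$ is defined by the equations $\langle r-s,z\rangle=0$ for $r,s$ in the support set.
In particular, it is rational.

The next lemma is a version of \cite[Corollary~4.2]{JS}.
We prove it by viewing $z$ as a tangent vector at $y$, as in \cite{AI}.

\begin{lemma}\label{lem:tangent}
  We have $\overline{\cT_2(f)}=\bigcup_P(P\times L_P)$, where $P$ runs through the cells of $\cT(f)$.
\end{lemma}
\begin{proof}
  Here all $b_s$ vanish, and so $F_s(y+\epsilon z)=F_s(y)+\epsilon G_s(z)$.
  For fixed $(y,z)$ and all small $\epsilon>0$ these finitely many numbers are ordered like the pairs $(F_s(y),G_s(z))$, including ties.
  Thus $\cD_{(y,z)}(f)=\cD_{y+\epsilon z}(F)$.
  By Lemma~\ref{lem:cells} the point $(y,z)$ therefore lies in $\cT_2(f)$ if and only if some cell $P$ contains $y+\epsilon z$ for all small $\epsilon>0$.
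  This condition on $P$ implies $(y,z)\in P\times L_P$, and it is implied by $(y,z)\in\relint(P)\times L_P$.
  Now take closures.
\end{proof}

As a set, the \emph{stable intersection} $\cT(f)\cap_{\rm st}\cT(g)$ is the union of the intersections $P\cap Q$ of cells of $\cT(f)$ and $\cT(g)$ with $\dim(P+Q)=d$; see \cite[\S3.6]{MS} and \cite{JensenYu}.
Fix $w\in\RR^d$ whose entries are linearly independent over $\QQ$, and let $g^u=g(u^{w_1}x_1,\dots,u^{w_d}x_d)$.
The perturbation in \cite{JS} is the case $w=(\beta,\beta^2,\dots,\beta^d)$ with $\beta$ transcendental.
We write $\pi_{u*}$ for the projection $(y,z)\mapsto y$.

\begin{theorem}[{\cite[Theorem~4.6]{JS}}]\label{thm:stable}
  We have
  \[
    \cT(f)\cap_{\rm st}\cT(g) \ = \ \pi_{u*}\bigl(\overline{\cT_2(f)}\cap\overline{\cT_2(g^u)}\bigr) \enspace .
  \]
\end{theorem}
\begin{proof}
  Passing from $g$ to $g^u$ replaces $\langle s,z\rangle$ by $\langle s,z+w\rangle$ in each term, and hence $\cT_2(g^u)=\cT_2(g)-(0,w)$.
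  Lemma~\ref{lem:tangent} gives
  \[
    \overline{\cT_2(f)}\cap\overline{\cT_2(g^u)} \ = \ \bigcup_{P,Q}\,(P\cap Q)\times\bigl(L_P\cap(L_Q-w)\bigr) \enspace .
  \]
  The second factor is nonempty if and only if $w\in L_P+L_Q$.
  No proper rational subspace contains $w$, so this means $L_P+L_Q=\RR^d$, that is, $\dim(P+Q)=d$.
\end{proof}

\section{Tropical cones of rank two}\label{sec:convex}
\noindent
For cones we carry out the two rounds \eqref{eq:rounds} once for each generator.
Let $V=(v_{ij})$ be a $d{\times}n$-matrix over $\TT_2\cup\{\infty\}$.
Its columns $v^{(j)}$ generate the \emph{tropical cone} $\cK$ of all coordinatewise minima $\min_j(\lambda_j+v^{(j)})$ with $\lambda_j\in\TT_2\cup\{\infty\}$.
We may assume that each column has a finite entry.
The \emph{covector} of $p\in(\TT_2)^d$ is
\[
  S_p(V) \ = \ \bigl\{(i,j) \bigm| v_{ij}-p_i=\min\nolimits_k(v_{kj}-p_k)\bigr\} \enspace ,
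\]
and it is \emph{bounded} if it meets every row.
The \emph{cell} of a covector $S$ is $\{p \mid S\subseteq S_p(V)\}$.
The same definitions apply in rank one.
The following criterion and its proof are classical; cf.\ \cite{DevelinSturmfels} and \cite[Lemma~5.7]{JS}.

\begin{lemma}\label{lem:member}
  A point $p\in(\TT_2)^d$ lies in $\cK$ if and only if $S_p(V)$ is bounded.
\end{lemma}
\begin{proof}
  The least scalar $\mu_j$ with $\mu_j+v^{(j)}\geq p$ in all coordinates is $\mu_j=-\min_k(v_{kj}-p_k)$.
  Each representation $p=\min_j(\lambda_j+v^{(j)})$ has $\lambda_j\geq\mu_j$.
  So $p\in\cK$ if and only if $p=\min_j(\mu_j+v^{(j)})$.
  Moreover, $\mu_j+v_{ij}=p_i$ holds precisely for $(i,j)\in S_p(V)$.
\end{proof}

Let $V'$ and $V''$ be the matrices of the first and second coordinates of $V$, with infinite entries retained.
We obtain $V''_T$ from $V''$ by setting all entries outside $T$ to $\infty$.
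In \cite{JS} the rank one cones with these generators appear as $\pi_{u*}(\cK)$ and $\pi_{t*}(\cK_T)$.

\begin{theorem}[{\cite[Theorem~5.12]{JS}}]\label{thm:cone}
  We have the finite disjoint union
  \[
    \cK\cap(\TT_2)^d \ = \ \bigsqcup_S\bigsqcup_{T\supseteq S}\bigl(\relint(A_T)\times\relint(B_{S,T})\bigr) \enspace ,
  \]
  where $A_T$ is the cell of a bounded covector $T$ of $V'$, and $B_{S,T}$ is the cell of a bounded covector $S$ of $V''_T$.
  The Euclidean closure is the union of the polyhedra $A_T\times B_{S,T}$.
\end{theorem}
\begin{proof}
  Label $p=(y,z)$ with $T=S_y(V')$ and $S=S_z(V''_T)\subseteq T$.
  Minimising lexicographically in each column shows $S=S_p(V)$.
  By Lemma~\ref{lem:member} the set $\cK\cap(\TT_2)^d$ is the disjoint union of those fibres of the labelling for which $S$, and hence $T$, is bounded.

  The cell $A_T$ is defined by $v'_{ij}-y_i\leq v'_{kj}-y_k$ for $(i,j)\in T$ and finite $v'_{kj}$, with equality if $(k,j)\in T$.
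  The remaining inequalities are all strict exactly at the points with covector $T$, and such points exist.
  By Lemma~\ref{lem:relint} they form $\relint(A_T)$.
  The same applies to $B_{S,T}$, and so the fibres are the stated products.
  The closure is obtained as in Corollary~\ref{cor:closure}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
\noindent
The proof of Theorem~\ref{thm:main} sees nothing of the coefficients but their valuations, and the number of rounds plays no role.
So let $f$ be a nonzero Laurent polynomial over any field with a valuation into the lexicographically ordered group $\RR^m$.
The coordinates of the valuation give tropical polynomials $F^{(1)},\dots,F^{(m)}$ of rank one.
Label a point $(y_1,\dots,y_m)\in\RR^{m\times d}$ with the chain defined by $S_0=A$ and $S_k=\cD_{y_k}(F^{(k)}|_{S_{k-1}})$.
Then $S_m$ is the set of lexicographically minimal terms.
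Applying Lemma~\ref{lem:cells} once in each round, we find that the hypersurface of rank $m$ is
\[
  \cT_m(f) \ = \ \bigsqcup_{\substack{A=S_0\supseteq\dots\supseteq S_m\\ |S_m|>1}} \ \prod_{k=1}^m\relint\bigl(P_{S_k}(F^{(k)}|_{S_{k-1}})\bigr) \enspace ,
\]
where each $S_k$ is a support set of $F^{(k)}|_{S_{k-1}}$.

Convergence keeps its place in the other theme of \cite{JS}, the transfer of metric information from Hahn series to the real or complex numbers.
Our arguments say nothing about that.

\end{document}
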